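\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Leafwise flows and the dimension spectrum of\\ Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

For Connes and Moscovici \cite{CM}, a geometric space is a spectral triple
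$(\mathcal A,\cH,D)$, and its dimension is the set of poles of certain zeta
functions. Kordyukov \cite{K1} obtained such triples from transversally
elliptic operators on foliations and located the poles. We give a short proof
of his two main theorems. From microlocal analysis it uses only the basic rules
for ordinary pseudodifferential operators. The first theorem reads as follows
(the terms are recalled in Section~\ref{prelim}).

\begin{theorem}\label{triple}
Let $\cF$ be a foliation of codimension $q$ on a closed manifold $M$, with
holonomy groupoid $G$. Suppose that:
\begin{enumerate}
\item $\mathcal A=C_c^\infty(G)$;
\item $\cH=L^2(M,E)$, where $E$ is a holonomy equivariant Hermitian bundle, and
$\mathcal A$ acts by the $*$-representation $R_E$ of \eqref{rep};
\item $D$ is a self-adjoint classical pseudodifferential operator of order one,
whose transversal principal symbol is invertible and holonomy invariant and has
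scalar square.
\end{enumerate}
Then every $a\in R_E(\mathcal A)$ preserves $\Dom D$, the commutator $[D,a]$ is
bounded, and $a(D-i)^{-1}$ lies in the Schatten ideal $\cL^\kappa$ for all
$\kappa>q$. So $(\mathcal A,\cH,D)$ is a spectral triple of finite dimension.
\end{theorem}

\begin{example}
On a Riemannian foliation, the transverse signature operator $d_H+d_H^*$, acting
on sections of $\Lambda^*N^*\cF$, satisfies these hypotheses
\cite[Section 3.2]{K1}.
\end{example}

The hypotheses are slightly weaker than in \cite{K1}, where the principal symbol
of $D^2$ is scalar on the whole cotangent bundle. The prototype of the theorem,
for operators of order zero, is due to Connes \cite{Co}.

The second theorem concerns the dimension. Put $\delta(b)=[|D|,b]$. The domain
of $\delta$ consists of the bounded operators which preserve $\Dom|D|$ and have
bounded commutator with $|D|$. Since $D$ need not be invertible, we fix
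$\varepsilon>0$ and let $|D|^{-z}$ be zero on the spectral subspace where
$|D|<\varepsilon$. For invertible $D$ and small $\varepsilon$, this is the usual
power.

\begin{theorem}\label{dim}
In the setting of Theorem~\ref{triple}, the operators $a$ and $[D,a]$,
$a\in R_E(\mathcal A)$, lie in the domains of all powers of $\delta$. Let $b$
belong to the algebra $\mathcal B$ generated by all $\delta^j(a)$ and
$\delta^j([D,a])$, $j\ge0$. Then $b|D|^{-z}$ is of trace class for $\Re z>q$, and
$\zeta_b(z)=\tr b|D|^{-z}$ continues meromorphically to $\mathbb C$. Its poles
are simple and belong to
$$\{v\in\mathbb Z: v\le q\},$$
and $\Gamma(z)\zeta_b(z)$ decays rapidly along vertical lines. In other words,
the dimension spectrum is discrete, simple and contained in this set.
\end{theorem}

In \cite[Theorem 2]{K1} the set is printed with $\mathbb N$ in place of
$\mathbb Z$. It has to be read as above: Theorem 3 of \cite{K1}, from which it is
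deduced, allows poles at negative integers, and such poles do occur
(Section~\ref{example}).

The proof in \cite{K1} uses an algebra of Fourier integral operators, a
two-parameter Sobolev scale, the calculus of paired Lagrangian distributions, a
microlocal version of Seeley's construction of complex powers, and the
Kontsevich--Vishik trace. The later treatments known to us rest on the same
machinery. The reduction to an elliptic operator in \cite{K2} starts from the
complex powers of \cite{K1}, and \cite{BH} extends the calculus of \cite{K1}.

We need none of these tools. We write $R_E(k)$ as an integral of translations
along leafwise flows, and allow ordinary pseudodifferential operators as
coefficients. One integration by parts then shows that only transversal symbols
matter. The powers of $1+D^2$ are defined by the spectral theorem, and we never
find their symbols. Instead, Euler's identity gives a recursion which continues
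the zeta functions one unit to the left at a time. The recursion also covers
leafwise loops with nontrivial holonomy. These contribute to the poles, although
they do not appear in the one-chart trace formulas of \cite[Section 1.5]{K1}.

Several ingredients have earlier sources. The parametrization of $G$ by flows
comes from Androulidakis and Skandalis \cite{AS}. For actions of compact groups,
Hu \cite{Hu} integrates families of pseudodifferential operators over the group.
The expansion in Section~\ref{powers}, and its use in studying $\delta$, come
from \cite[Appendix B]{CM}. Continuation by commutators is Higson's method for
elliptic operators \cite{Hi}, with roots in Guillemin's paper \cite{Gu}; see
\cite{GB} for an abstract version with compact resolvent. The metric in
Lemma~\ref{normal} is a variant of the Binet--Legendre metric \cite{MT}.
Elliptic zeta functions twisted by a group element were continued by stationary
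phase in \cite{Da}.

\medskip
\noindent Contents:

1. Operators built from leafwise flows

\quad 1.1. Preliminaries \quad 1.2. Leafwise flows \quad 1.3. Classes $\cK^m$

2. Powers of a transversally elliptic operator

\quad 2.1. Basic estimates \quad 2.2. Commutation with powers
\quad 2.3. Zeta-functions

3. The spectral triple

\quad 3.1. Proofs of Theorems \ref{triple} and \ref{dim}
\quad 3.2. A flat example \quad 3.3. Final remarks

\section{Operators built from leafwise flows}
\subsection{Preliminaries}\label{prelim}

Let $p=\dim\cF$. Points of $M$ are denoted by $w$, foliated coordinates by
$(x,y)\in\mathbb R^p\times\mathbb R^q$, and the dual coordinates by
$(\xi,\eta)$. The conormal bundle $N^*\cF$ is given by $\xi=0$.

Let $s,r:G\to M$ be the source and target maps, and $G^w=r^{-1}(w)$. The map $s$
makes $G^w$ a covering of the leaf through $w$, and $\lambda^w$ denotes the lift
of the Riemannian volume of the leaf. Equivariance of $E$ means that $G$ acts
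smoothly by isometries $T(\gamma):E_{s(\gamma)}\to E_{r(\gamma)}$. We put
\begin{equation}\label{rep}
R_E(k)u(w)=\int_{G^w}k(\gamma)\,T(\gamma)u(s(\gamma))\,d\lambda^w(\gamma),
\qquad k\in C_c^\infty(G).
\end{equation}

Let $\Psi^m$, $m\in\mathbb Z$, be the classical pseudodifferential operators of
order $m$ on sections of $E$. We use the following standard facts
\cite[Section 18.1]{Ho}.
\begin{itemize}
\item Operators in $\Psi^m$ are bounded between the Sobolev spaces $H^{j+m}$ and
$H^{j}$.
\item The principal symbol is multiplicative. It maps $\Psi^m$ onto the smooth
symbols homogeneous of degree $m$, with kernel $\Psi^{m-1}$.
\item If $P\in\Psi^m$ has principal symbol $p_m(w,\nu)$ and $f\in C^\infty(M)$,
then $[P,f]\in\Psi^{m-1}$ has principal symbol
$-i\sum_j\partial_{\nu_j}p_m\,\partial_{w_j}f$.
\item If all homogeneous terms of the complete symbol of $P$ vanish over an open
set, the same is true for any product with a factor $P$.
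\item Conjugation by an automorphism of $E$ covering a diffeomorphism of $M$
preserves $\Psi^m$ and transports principal symbols.
\end{itemize}
These facts hold equally for smooth families. By this we mean that the parameter
is an additional base variable in the local symbols, and that the kernels are
jointly smooth off the diagonal.

The {\bf transversal principal symbol} $\sigma_P$ of $P\in\Psi^m$ is the
restriction of $p_m$ to $N^*\cF\setminus0$. It is {\bf holonomy invariant} if
\begin{equation}\label{inv}
T(\gamma)\,\sigma_P(dh_\gamma^*\nu)\,T(\gamma)^{-1}=\sigma_P(\nu),
\qquad \gamma\in G,\quad \nu\in N^*_{r(\gamma)}\cF\setminus 0,
\end{equation}
where $dh_\gamma^*$ is the transpose of the linear holonomy along $\gamma$.

\subsection{Leafwise flows}

Choose leafwise vector fields $X_1,\dots,X_J$ which span $T\cF$ at every point.
For $t\in\mathbb R^J$, let $\phi_t$ be the time-one map of the flow of
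$\sum t_jX_j$. Let $\gamma_t(w)\in G^w$ be the class of the trajectory, run
backwards from $\phi_t(w)$ to $w$. It depends smoothly on $(t,w)$. Put
\begin{equation}\label{U}
U_tu(w)=T(\gamma_t(w))\,u(\phi_t(w)).
\end{equation}
By the chain rule,
\begin{equation}\label{dU}
\partial_{t_j}U_t=V_{j,t}U_t,\qquad j=1,\dots,J.
\end{equation}
Here $V_{j,t}$ is a first order differential operator with principal symbol
$i\langle\nu,X_{j,t}\rangle$, and $X_{j,t}=(d\phi_t)^{-1}\partial_{t_j}\phi_t$ is
a leafwise vector field. Since $X_{j,0}=X_j$, we can fix an open ball
$\Omega\ni0$ such that the $X_{j,t}$ span $T\cF$ everywhere for $t\in\Omega$.

For $t=(t^1,\dots,t^l)\in\Omega^l$, $l\ge1$, put $U_t=U_{t^1}\cdots U_{t^l}$.
Then \eqref{U} holds with $\phi_t=\phi_{t^l}\circ\dots\circ\phi_{t^1}$ and with
$\gamma_t(w)$ the class of the broken trajectory. Formula \eqref{dU} holds too,
where $t_1,\dots,t_J$ are now the coordinates of $t^1$.

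The holonomy along $\gamma_t(w)$ is the map of local transversals induced by
$\phi_t^{-1}$. Hence, over $w$, the transversal principal symbol of
$$P^t=U_tPU_t^{-1}$$
is the left side of \eqref{inv} with $\gamma=\gamma_t(w)$. In particular,
$\sigma_{P^t}=\sigma_P$ if $\sigma_P$ is holonomy invariant.

\begin{lemma}\label{super}
Each $R_E(k)$ is a finite sum of operators
$\int_{\Omega^l}f(t,\cdot)\,U_t\,dt$ with $l\ge1$ and
$f\in C_c^\infty(\Omega^l\times M)$.
\end{lemma}

\begin{proof}
The vectors $\partial_{t_j}\phi_t(w)$ span the tangent space of the leaf. So
$t\mapsto\gamma_t(w)$ is a submersion into $G^w$, and $(t,w)\mapsto\gamma_t(w)$
is a submersion into $G$. For $l=1$, its image is a neighborhood of the units.
Every leafwise path is a product of short ones, so the images for all $l$
cover $G$.

By a partition of unity, we may assume that $k$ is supported in a small
neighborhood $O$ of some $\gamma_{t_0}(w_0)$. Choose $lJ-p$ of the coordinates of
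$t$, denoted by $t'$, so that $(t,w)\mapsto(\gamma_t(w),t')$ maps a neighborhood
of $(t_0,w_0)$ diffeomorphically onto a product $O\times O'$. Take
$\psi\in C_c^\infty(O')$ with integral $1$. For each $w$, let $f(t,w)\,dt$ be the
pull-back of the density $k\,d\lambda^w\otimes\psi\,dt'$. A change of variables
turns $\int f(t,w)U_tu(w)\,dt$ into \eqref{rep}.
\end{proof}

\subsection{Classes $\cK^m$}

\begin{definition}
Let $W\subset\Omega^l\times M$ be open. A smooth family $A_t\in\Psi^m$, compactly
supported in $t\in\Omega^l$, is {\bf carried by} $W$ if there is a compact subset
of $W$ outside which all homogeneous terms of its complete symbol vanish. The
class $\cK^m(W)$ consists of the operators
$$K=\int_{\Omega^l}A_tU_t\,dt$$
given by such families. We call $c(t,\nu)=\sigma_{A_t}(\nu)$ {\bf a symbol} of
$K$. The class $\cK^m$ is the linear span of all the $\cK^m(W)$, $l\ge1$.
\end{definition}

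An operator has many symbols, which will cause no difficulty. Any smooth
$c(t,\nu)$, homogeneous of degree $m$ in $\nu$ and supported over a compact
subset of $W$, is a symbol of some element of $\cK^m(W)$.

Operators in $\cK^m$ are bounded from $H^{j+m}$ to $H^j$, because the $U_t$
preserve Sobolev spaces. If $K\in\cK^m(W)$ has a symbol $c$ and $P\in\Psi^{m'}$,
then $PK$ and $KP$ are given by the families $PA_t$ and $A_tP^t$. Thus
\begin{equation}\label{module}
PK,\ KP\in\cK^{m+m'}(W),\quad\text{with symbols }\sigma_P\,c
\text{ and }c\,\sigma_{P^t}.
\end{equation}
Likewise, the identity $A_tU_tA'_{t'}U_{t'}=A_t(U_tA'_{t'}U_t^{-1})U_{(t,t')}$
gives $\cK^m\cK^{m'}\subset\cK^{m+m'}$.

The next lemma takes the place of a transversal symbolic calculus.

\begin{lemma}\label{key}
If $0$ is a symbol of $K\in\cK^m(W)$, then $K\in\cK^{m-1}(W)$.
\end{lemma}

\begin{proof}
Locally, $p$ of the functions $\langle\nu,X_{j,t}\rangle$ are independent linear
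equations for $N^*\cF$. The principal symbol of $A_t$ vanishes on $N^*\cF$. By
Taylor's formula and a partition of unity on the cosphere bundle, it therefore
equals $\sum_jb_j(t,\nu)\,i\langle\nu,X_{j,t}\rangle$, with $b_j$ smooth and
homogeneous of degree $m-1$. Quantize the $b_j$ and multiply by a cutoff in
$C_c^\infty(W)$ equal to $1$ on the compact set which carries $A_t$. We get
$$A_t=\sum_jB_{j,t}V_{j,t}+C_t,$$
where $B_{j,t},C_t\in\Psi^{m-1}$ are carried by $W$. By \eqref{dU} and
integration by parts,
\[
K=\int\Bigl(C_t-\sum_j\partial_{t_j}B_{j,t}\Bigr)U_t\,dt.\qedhere
\]
\end{proof}

\begin{lemma}\label{schatten}
If $m\ge1$ and $\kappa>q/m$, then $\cK^{-m}\subset\cL^\kappa$. (Here $\kappa<1$
is allowed.)
\end{lemma}

\begin{proof}
It is enough to treat $\chi K$, where $K\in\cK^{-m}$ and $\chi$ is a cutoff in a
small foliated chart over which $E$ is trivial. Regard the chart as a subset of
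the torus $\mathbb T^p\times\mathbb T^q$. The derivatives $\partial_{x_j}$ have
zero transversal symbol. By \eqref{module} and Lemma~\ref{key},
$\partial_x^\alpha\chi K\in\cK^{-m}$ for all $\alpha$. Hence $\Theta\chi K$ is
bounded in $L^2$, where $\Theta$ is the Fourier multiplier
$(1+|\xi|)^N(1+|\eta|)^m$ and $N$ is arbitrary. Finally,
$\Theta^{-1}\in\cL^\kappa$ when $\kappa N>p$ and $\kappa m>q$.
\end{proof}

\section{Powers of a transversally elliptic operator}
\subsection{Basic estimates}

From now on, $D$ is as in Theorem~\ref{triple}. Put
$$\Delta=1+D^2,\qquad\Lambda=\Delta^{1/2},\qquad
\cH^\infty=\bigcap_j\Dom D^j,$$
where all functions of $D$ are defined by the spectral theorem. The space
$\cH^\infty$ contains $C^\infty(M,E)$ and is a core for each $\Lambda^z$. On this
space, $D$ agrees with its action on distributions. Operator identities are
understood on $\cH^\infty$, and we identify an operator with its bounded
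extension when there is one.

The symbol $\sigma=\sigma_\Delta=\sigma_D^2$ is scalar, positive and holonomy
invariant. So for $K\in\cK^m(W)$, zero is a symbol of
$[\Delta,K]\in\cK^{m+2}(W)$. By Lemma~\ref{key}, the iterated commutators
$K^{(0)}=K$, $K^{(j+1)}=[\Delta,K^{(j)}]$ satisfy
\begin{equation}\label{ad}
K^{(j)}\in\cK^{m+j}(W).
\end{equation}

\begin{proposition}\label{est}
Every $K\in\cK^m$ preserves $\cH^\infty$. Let $\alpha,\beta\in\mathbb Z$ and
$e=m+\alpha+\beta$. Then $\Lambda^\alpha K\Lambda^\beta$ is bounded if $e\le0$,
and lies in $\cL^\kappa$ if $e<0$ and $\kappa>q/|e|$. In particular, it is of
trace class if $e<-q$.
\end{proposition}

\begin{proof}
Let $L=D-i$, and choose $Q\in\Psi^{-1}$ with $\sigma_Q=\sigma_D^{-1}$. Write
\begin{equation}\label{div}
K=(KQ)L+K(1-QL)=L(QK)+(1-LQ)K.
\end{equation}
By \eqref{module} and Lemma~\ref{key}, the operators $KQ$, $K(1-QL)$, $QK$ and
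$(1-LQ)K$ lie in $\cK^{m-1}$. Iterating the first equality, we get
$K\in\sum_{j=0}^N\cK^{m-N}L^j$ for every $N$. So $K$ maps $\cH^\infty$ into
$C^\infty(M,E)$.

Let $\cM^m$ be the span of the operators $L^{-j}K'L^{-j'}$ with $j,j'\ge0$ and
$K'\in\cK^m$. Multiplication by $L$ on either side maps $\cM^m$ to $\cM^{m+1}$.
By \eqref{div}, multiplication by $L^{-1}$ on either side maps $\cM^m$ to
$\cM^{m-1}$. Hence $L^\alpha KL^\beta\in\cM^e$. Since $\Lambda L^{-1}$ is
unitary, the claims follow from the boundedness of operators in $\cK^0$ and from
Lemma~\ref{schatten}.
\end{proof}

\subsection{Commutation with powers}\label{powers}

Remainders will be measured in the decreasing sequence of Banach spaces
$\cS_n=\Lambda^{-n}\cL^1\Lambda^{-n}$, $n\ge1$, with the norms
$\|\Lambda^nS\Lambda^n\|_1$.

\begin{proposition}\label{taylor}
Let $K\in\cK^m$, $n\ge1$ and $N>\max(n,\,m+q+4n)$. For $\Re z>-2n$,
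\begin{equation}\label{exp}
\Lambda^{-z}K=\sum_{j<N}\binom{-z/2}{j}K^{(j)}\Lambda^{-z-2j}+S(z),
\end{equation}
where $S(z)$ is holomorphic with values in $\cS_n$. Its norm is
$O(e^{\pi|\Im z|/4})$ in each closed vertical strip of this half-plane.
\end{proposition}

\begin{proof}
Let $R_\lambda=(\lambda-\Delta)^{-1}$, with $\Re\lambda=1/2$. Iteration of
$R_\lambda K=KR_\lambda+R_\lambda K^{(1)}R_\lambda$ gives
$$R_\lambda K=\sum_{j<N}K^{(j)}R_\lambda^{j+1}+R_\lambda K^{(N)}R_\lambda^N.$$
For $\Re z>0$, multiply by $\lambda^{-z/2}/2\pi i$ and integrate downwards along
the line $\Re\lambda=1/2$. Cauchy's formula yields \eqref{exp} with
$$S(z)=\frac1{2\pi i}\int\lambda^{-z/2}R_\lambda K^{(N)}R_\lambda^N\,d\lambda.$$
On the line, $\|R_\lambda\|\le|\lambda|^{-1}$ and $\|\Delta R_\lambda\|\le2$.
Moreover,
$$\Lambda^nR_\lambda K^{(N)}R_\lambda^N\Lambda^n
=R_\lambda\,\bigl(\Lambda^nK^{(N)}\Lambda^{3n-2N}\bigr)\,
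(\Delta R_\lambda)^{N-n}R_\lambda^n,$$
and $\Lambda^nK^{(N)}\Lambda^{3n-2N}$ is of trace class by \eqref{ad} and
Proposition~\ref{est}. So the $\cS_n$-norm of the integrand is at most
$C|\lambda|^{-\Re z/2-n-1}e^{\pi|\Im z|/4}$. This proves the assertions about
$S(z)$, and \eqref{exp} extends to $\Re z>-2n$ by analytic continuation.
\end{proof}

\subsection{Zeta-functions}

For $K\in\cK^m$, put $\zeta(K,z)=\tr K\Lambda^{-z}$. By Proposition~\ref{est},
this function is holomorphic and bounded for $\Re z>m+q+1$. For large $\Re z$, it
also equals $\tr\Lambda^{-z/2}K\Lambda^{-z/2}=\tr\Lambda^{-z}K$. Therefore
\begin{equation}\label{shift}
\zeta(K\Delta,z+2)=\zeta(K,z)=\zeta(\Delta K,z+2).
\end{equation}
Call a function on a half-plane or on $\mathbb C$ {\bf moderate} if, in each
closed vertical strip there, it is $O(|z|^Ce^{\pi|\Im z|/4})$ for some $C$ as
$|\Im z|\to\infty$.

\begin{theorem}\label{zeta}
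For $K\in\cK^m$, the function $\zeta(K,z)$ continues to a moderate meromorphic
function on $\mathbb C$. Its poles are simple and lie at integers $\le m+q$.
\end{theorem}

We need two lemmas. The first is a local normal form for the maps $\phi_t$.

\begin{lemma}\label{normal}
Each $(t_0,w_0)\in\Omega^l\times M$ has an open neighborhood $W$ of one of the
following two types.
\begin{enumerate}
\item[(a)] There is $Y\in C^\infty(M)$ with $Y(\phi_t(w))-Y(w)=1$ on $W$.
\item[(b)] For $(t,w)\in W$, the points $w$ and $\phi_t(w)$ stay in a compact
subset of one foliated chart, and $y(\phi_t(w))=h\,y(w)$. Here $h=1_d\oplus h'$
is a constant orthogonal matrix, $0\le d\le q$, and $h'-1$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi_{t_0}(w_0)\ne w_0$, then (a) holds. Otherwise take a foliated chart
around $w_0$. The vectors $\partial_t\phi_t$ and $\partial_x\phi_t$ are leafwise,
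so $y(\phi_t(x,y))=h(y)$ near $(t_0,w_0)$, where $h$ is a holonomy map fixing
$y(w_0)$. The formula
$$|v|^2=\int_{N_w^*\cF}\langle\nu,v\rangle^2e^{-\sigma(\nu)}d\nu\Big/
\int_{N_w^*\cF}e^{-\sigma(\nu)}d\nu,\qquad v\in T_wM/T_w\cF,$$
does not depend on the choice of the Lebesgue measure $d\nu$. It defines a smooth
metric on the normal bundle, which is holonomy invariant because $\sigma$ is.
Thus we have a Riemannian metric in the variables $y$, for which $h$ is an
isometry. In geodesic normal coordinates centered at $y(w_0)$, the map $h$ is
linear and orthogonal. An orthogonal change of coordinates splits off its fixed
subspace.
\end{proof}

The second lemma expresses the trace property. Fix $W$ and $n\ge1$. Let $\cO_n$
be the space of moderate holomorphic functions on $\Re z>-n$. Among the functions
defined for large $\Re z$, let $Z^m$ be the $\mathbb C[z]$-module generated by
$\cO_n$ and all
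$$\zeta(K,z+2j),\qquad j\ge0,\quad K\in\cK^{m+2j}(W).$$
Then $Z^{m-1}\subset Z^m$, and $Z^m=\cO_n$ for $m<-n-q$.

\begin{lemma}\label{comm}
For $K\in\cK^m(W)$ and $Y\in\Psi^0$, we have
\begin{gather}
\zeta([K,Y],z)\in Z^{m-1},\label{c1}\\
\zeta([K,Y],z)-\tfrac z2\,\zeta([\Delta,Y]K,z+2)\in Z^{m-2}.\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
Since $Y$ is bounded, Proposition~\ref{taylor} gives
$$\zeta(KY,z)=\tr\Lambda^{-z}KY=\tr Y\Lambda^{-z}K
\equiv\sum_{j<N}\binom{-z/2}j\zeta(YK^{(j)},z+2j)$$
modulo $\cO_n$. The term $j=0$ is $\zeta(YK,z)$, and the $j$-th term lies in
$Z^{m-j}$ by \eqref{ad}. This proves \eqref{c1}. For \eqref{c2}, write
$YK^{(1)}=[\Delta,YK]-[\Delta,Y]K$ in the term $j=1$, and note that
$\zeta([\Delta,YK],z+2)=0$ by \eqref{shift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeta}]
By a partition of unity in $(t,w)$, we may assume that $K\in\cK^m(W)$ with $W$ as
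in Lemma~\ref{normal}. In case (a), put $d=0$. We claim that, for all $m$ and all
$K\in\cK^m(W)$,
\begin{equation}\label{rec}
(z-m-d)\,\zeta(K,z)\in Z^{m-1}.
\end{equation}

Let $c$ be a symbol of $K$, and let $\langle c\rangle$ be the class of
$\zeta(K,z)$ in $Z^m/Z^{m-1}$. By Lemma~\ref{key}, this class depends only on
$c$, and does so linearly. If $K'\in\cK^{m+2}(W)$ has the symbol $c\sigma$, then
$K'-K\Delta\in\cK^{m+1}(W)$. So, by \eqref{shift}, $\zeta(K',z+2)$ also
represents $\langle c\rangle$. For $Y\in\Psi^0$ with scalar $\sigma_Y$, formulas
\eqref{module} and \eqref{c1} say that
\begin{equation}\label{van}
\langle(\sigma_{Y^t}-\sigma_Y)\,c\rangle=0
\quad\text{for every symbol $c$ of degree $m$.}
\end{equation}
In case (a) this gives $\langle c\rangle=0$, and \eqref{rec} follows.

In case (b), $\phi_t$ acts on conormal vectors over $W$ by $\eta\mapsto h\eta$.
Write $\partial_j=\partial/\partial\eta_j$.

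First let $j>d$. Since $h'-1$ is invertible, there is a linear form $\ell$ with
$\ell(h\eta)-\ell(\eta)=\eta_j$. Choose $Y$ with $\sigma_Y=\ell(\eta)/|\eta|$
over the compact set in (b). As $|h\eta|=|\eta|$, we have
$\sigma_{Y^t}-\sigma_Y=\eta_j/|\eta|$ over $W$. By \eqref{van}, every symbol
divisible by $\eta_j$ has zero class. In particular,
\begin{equation}\label{e1}
\langle\eta_j\partial_jc\rangle=0
=\tfrac z2\,\langle c\,\eta_j\partial_j\sigma/\sigma\rangle,\qquad j>d.
\end{equation}

Now let $j\le d$. Choose $Y\in C^\infty(M)$ equal to $y_j$ near the compact set
in (b), so that $Y^t=Y$ on $W$. Let $K_j=\int A_tU_t\,dt\in\cK^{m+1}(W)$ have the
symbol $i\eta_jc$. The commutator $[K_j,Y]$ is given by the family
$[A_t,Y]+A_t(Y^t-Y)$, whose second term is smoothing. Hence $[K_j,Y]$ lies in
$\cK^m(W)$ and has the symbol $\partial_j(\eta_jc)$. Also, $[\Delta,Y]K_j$ lies
in $\cK^{m+2}(W)$ and has the symbol $c\,\eta_j\partial_j\sigma$. So \eqref{c2},
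applied to $K_j$, gives
\begin{equation}\label{e2}
\langle c\rangle+\langle\eta_j\partial_jc\rangle
=\tfrac z2\,\langle c\,\eta_j\partial_j\sigma/\sigma\rangle,\qquad j\le d.
\end{equation}

Add \eqref{e1} and \eqref{e2} over all $j$, and use Euler's identities
$\sum\eta_j\partial_jc=mc$ and $\sum\eta_j\partial_j\sigma=2\sigma$. The result
is $(d+m)\langle c\rangle=z\langle c\rangle$, which is \eqref{rec}.

The factor $z-m-d$ does not change when $(m,z)$ is replaced by $(m+2j,z+2j)$, and
the substitution $z\mapsto z+2j$ maps $Z^{m+2j-1}$ into $Z^{m-1}$. So \eqref{rec}
implies $(z-m-d)Z^m\subset Z^{m-1}$ for all $m$. By iteration,
$$\zeta(K,z)\prod_{-n-q\le\mu\le m}(z-\mu-d)\in\cO_n.$$
The roots of the product are distinct integers $\le m+d\le m+q$. Since $n$ is
arbitrary, the theorem follows.
\end{proof}

\section{The spectral triple}
\subsection{Proofs of Theorems \ref{triple} and \ref{dim}}

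\begin{proof}[Proof of Theorem~\ref{triple}]
By Lemma~\ref{super}, $a=R_E(k)$ is a sum of operators in $\cK^0$ with scalar
symbols $f$. The commutator of $D$ with such an operator has the symbol
$\sigma_Df-f\sigma_D=0$. So $[D,a]\in\cK^0$ by Lemma~\ref{key}, and it is
bounded. Since $a$ preserves the core $\cH^\infty$, it then preserves $\Dom D$.
Finally, $a\Lambda^{-1}\in\cL^\kappa$ for $\kappa>q$ by Proposition~\ref{est},
and $\Lambda(D-i)^{-1}$ is unitary.
\end{proof}

For Theorem~\ref{dim} we pass from $\Lambda$ to $|D|$ by the binomial formula.
For every $N\ge0$,
\begin{equation}\label{binom}
|D|^{-z}=\sum_{j<N}(-1)^j\binom{-z/2}j\Lambda^{-z-2j}+\Lambda^{-z-2N}g_N(z),
\end{equation}
where $g_N(z)$ is a bounded function of $D$, entire in $z$, whose norm grows
polynomially in vertical strips. Where $|D|\ge\varepsilon$, this is Taylor's
formula for $(1-u)^{-z/2}$ with $u=\Lambda^{-2}\le(1+\varepsilon^2)^{-1}$. Where
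$|D|<\varepsilon$, it holds because $\Lambda$ is bounded there. For the same
reason, $|D|$ itself has the expansion \eqref{binom} with $z=-1$ and another
bounded $g_N$.

Next we find an algebra that contains $\mathcal B$. Let $\cP_0$ be the space of
finite sums $\sum_{j\ge0}K_j\Lambda^{-j}$ with $K_j\in\cK^j$, and put
$$\cP=\bigcap_{n\ge1}(\cP_0+\cS_n).$$

\begin{lemma}\label{alg}
The space $\cP$ is an algebra, $\cP\subset\Dom\delta$, and
$\delta(\cP)\subset\cP$.
\end{lemma}

\begin{proof}
For $b\in\cP_0$, Proposition~\ref{est} shows that $\Lambda^\alpha b\Lambda^\beta$
is bounded if $\alpha+\beta\le0$, and of trace class if $\alpha+\beta<-q$. Hence
the elements of $\cP$ are bounded and preserve $\Dom\Lambda=\Dom|D|$. Also,
$\cS_n$ is stable under multiplication on either side by $\cP_0+\cS_n$.

Let $K\in\cK^m$ with $m\ge0$, and let $e\ge-1$ be an integer. By
Proposition~\ref{taylor}, for any $n$ and all large $N$,
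\begin{equation}\label{move}
\Lambda^{-e}K\Lambda^{-m}\equiv
\sum_{j<N}\binom{-e/2}jK^{(j)}\Lambda^{-e-m-2j}\pmod{\cS_n},
\end{equation}
where $K^{(j)}\in\cK^{m+j}$. For $e\ge0$, multiply on the left by $K'\in\cK^e$.
Since $K'\cS_{n+e}\subset\cS_n$ and $n$ is arbitrary, we get
$\cP_0\cP_0\subset\cP$. So $\cP$ is an algebra.

Removing the term $j=0$ from \eqref{move} gives an expansion of
$[\Lambda^{-e},K\Lambda^{-m}]$. The remaining terms lie in $\cP_0$, because
$m+j\le e+m+2j$ for $j\ge1$. Since also $[\Lambda^{-e},\cS_{n+1}]\subset\cS_n$,
we get $[\Lambda^{-e},\cP]\subset\cP$ for all $e\ge-1$.

Finally, $|D|$ is a linear combination of such powers $\Lambda^{-e}$ plus the
remainder $\Lambda^{1-2N}g_N$. Given $b\in\cP$ and $n$, both products of $b$ with
this remainder lie in $\cS_n$ for large $N$, by the first sentence of the proof.
Hence $[|D|,b]\in\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim}]
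We have seen that $a$ and $[D,a]$ lie in $\cK^0\subset\cP$. By Lemma~\ref{alg},
they are in the domains of all powers of $\delta$, and $\mathcal B\subset\cP$.
Given $b\in\cP$ and $n\ge1$, write $b=b_0+S$ with
$b_0=\sum K_j\Lambda^{-j}\in\cP_0$ and $S\in\cS_n$.

Let $q/(q+1)<\kappa<1$. By Proposition~\ref{est},
$b_0\Lambda^{-q-1}\in\cL^\kappa$. If $\Pi_j$ is the spectral projection of
$\Lambda$ for $[2^j,2^{j+1})$, then
$$\|b_0\Pi_j\|_1\le\|b_0\|^{1-\kappa}\tr|b_0\Pi_j|^\kappa\le C\,2^{j(q+1)\kappa}.$$
The number $(q+1)\kappa$ can be taken arbitrarily close to $q$. So
$\sum_jb_0\Pi_j\Lambda^{-z}$ converges in trace norm, uniformly on each closed
half-plane inside $\Re z>q$. Hence $b\Lambda^{-z}$ and
$b|D|^{-z}=b\Lambda^{-z}g_0(z)$ are holomorphic families of trace class operators
for $\Re z>q$.

For large $\Re z$, we have
$$\tr b\Lambda^{-z}=\sum_j\zeta(K_j,z+j)+\tr S\Lambda^{-z},$$
and the last term is holomorphic and bounded for $\Re z>-n$. Since $n$ is
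arbitrary, Theorem~\ref{zeta} shows that $\tr b\Lambda^{-z}$ continues to a
moderate meromorphic function on $\mathbb C$, with at most simple poles at
integers $\le q$.

By \eqref{binom}, the same is true of $\zeta_b$. Indeed, the remainder
contributes a moderate holomorphic function on $\Re z>q-2N$, and $N$ is
arbitrary. By Stirling's formula, $\Gamma(z)=O(|z|^Ce^{-\pi|\Im z|/2})$ as
$|\Im z|\to\infty$ in a vertical strip. So $\Gamma(z)\zeta_b(z)$ decays
exponentially along vertical lines.
\end{proof}

\subsection{A flat example}\label{example}

The following example has poles at negative integers, and holonomy contributes to
them. Let $M$ be the quotient of the flat torus $(\mathbb R/2\pi\mathbb Z)^4$ by
the involution
$$(x,y_1,y_2,y_3)\mapsto(x+\pi,y_1,-y_2,-y_3),$$
foliated by the circles in the $x$-direction. Let $E$ be the trivial line bundle
and $D=(1+\Delta_M)^{1/2}$, where $\Delta_M$ is the Laplacian of $M$. The
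groupoid $G$ is compact, and each $G^w$ is a circle of length $2\pi$. For the
constant function $k=1/(2\pi)$, the operator $b=R_E(k)$ is the orthogonal
projection onto the functions independent of $x$. These are the functions on
$\mathbb T^3$ that are even in $(y_2,y_3)$. Therefore
$$\zeta_b(z)=\frac12\sum_{\eta\in\mathbb Z^3}(1+|\eta|^2)^{-z/2}
+\frac12\sum_{\eta\in\mathbb Z}(1+\eta^2)^{-z/2}.$$
By Poisson summation, the sum over $\mathbb Z^d$ differs from
$\pi^{d/2}\Gamma(\frac{z-d}2)/\Gamma(\frac z2)$ by an entire function. So, up to
an entire function,
$$\zeta_b(z)=\frac{\sqrt\pi\,\Gamma(\frac{z-1}2)}{2\,\Gamma(\frac z2)}
\Bigl(\frac{2\pi}{z-3}+1\Bigr).$$
The poles are $3,1,-1,-3,\dots$ The second summand comes from the leaves with
holonomy $h=\operatorname{diag}(1,-1,-1)$, for which $d=1$ in Lemma~\ref{normal}.

\subsection{Final remarks}

1. For $q\ge1$, the exponent $q$ in Theorem~\ref{triple} is sharp. In a foliated
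chart, trivialize $E$ along the plaques by means of $T$. Fix a nonzero bump
function $\varphi(x)$ and a small cube $I$ in the variables $y$. A kernel
$k=\varphi(x)\psi(x',y)$, with $\int\psi\varphi\,d\lambda=1$ on the plaques over
$I$, gives an operator $a$ that fixes $\varphi\otimes v$ for all $v\in H^1_0(I)$.
Then
$$\varphi\otimes v=a(D-i)^{-1}\,(D-i)(\varphi\otimes v),$$
so the embedding $H_0^1(I)\to L^2(I)$ factors through $a(D-i)^{-1}$. The $j$-th
singular value of this embedding is of order $j^{-1/q}$. Hence
$a(D-i)^{-1}\notin\cL^q$.

2. Our argument locates the poles without computing their residues, and it does
not describe $|D|^z$ by a symbol. The calculus of \cite{K1} addresses those
questions, on which Theorems~\ref{triple} and~\ref{dim} do not depend.

\end{document}
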